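\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\qed}{\hspace*{\fill}q.e.d.\medskip}
\begin{document}

\begin{center}
{\bf \large Ricci curvature, isoperimetric surfaces and sphere theorems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Using isoperimetric surfaces and covering spaces, we show that a closed three-manifold with $Ric\geq 2$ has diameter at most $\pi/2+\pi/(2|\pi_1|)$, and less than $\pi/2$ if $\pi_1$ is not cyclic. This gives a diameter sphere theorem at $3\pi/4$, and the same method gives an eigenvalue pinching theorem at $16/3$. We also construct a metric on $\RP^3$ with $Ric\geq 2$ and diameter greater than $0.55\pi$. It disproves the conjecture of Shen and Zhu that the sphere theorem holds at $\pi/2$, as well as the numerical constant announced in their theorem.
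\end{abstract}

\vspace{.5cm}
\noindent{\bf \S 1. Introduction}
\medskip

Let $M^n$ be a complete connected Riemannian manifold with $Ric\geq n-1$. By Myers' theorem, $\pi_1(M)$ is finite and $\diam\leq\pi$, and Cheng \cite{Ch} proved that only the unit sphere has diameter $\pi$. Under the stronger hypothesis $\sec\geq1$, Grove and Shiohama \cite{GS} showed that $\diam>\pi/2$ already makes $M$ a topological sphere. For Ricci curvature, the examples of Anderson \cite{An} and Otsu \cite{Ot} show that in higher dimensions even a diameter close to $\pi$ does not suffice, unless one adds a hypothesis such as a lower sectional curvature bound \cite{Pe}.

Dimension three is different. Shen and Zhu \cite{SZ} proved that there is an $\epsilon>0$ such that $Ric\geq2$ and $\diam>\pi-\epsilon$ force $M^3$ to be diffeomorphic to $S^3$. They announced the value $\epsilon\approx0.47\pi$ and conjectured that $\epsilon=\pi/2$ works. We will see that both values are too large. Their qualitative theorem is not affected, but the last step of its proof needs $\pi-\epsilon-2\tau>4\sqrt2\pi/9\approx0.63\pi$, where $\tau$ is the loop length in their Lemma 1, and this yields only $\epsilon\approx0.02\pi$. We know of no later improvement. Our first theorem gives $\epsilon=\pi/4$, as a special case of a Myers theorem that takes the fundamental group into account.
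\medskip

\noindent{\bf Theorem 1} {\em Let $M^3$ be a complete connected manifold with $Ric\geq2$, and let $k=|\pi_1(M)|$. Then
\[\diam\leq\frac{\pi}{2}+\frac{\pi}{2k}.\]
If $\pi_1(M)$ is not cyclic, then $\diam<3/2$. In particular, up to diffeomorphism,
\begin{itemize}
\item if $\diam>3\pi/4$, then $M$ is $S^3$;
\item if $\diam>2\pi/3$, then $M$ is $S^3$ or $\RP^3$;
\item if $\diam\geq\pi/2$, then $M$ is $S^3$ or a lens space.
\end{itemize}}

Round lens spaces have diameter $\pi/2$. So the bound is sharp for $k=1$ and asymptotically sharp as $k\to\infty$, and a closed three-manifold carries a metric with $Ric\geq2$ and $\diam\geq\pi/2$ {\em if and only if} its fundamental group is finite cyclic. Thus the conjecture of \cite{SZ} can fail only on lens spaces. It does fail on the simplest one.
\medskip

\noindent{\bf Theorem 2} {\em There is a smooth metric on $\RP^3$ with
\[Ric\geq2,\qquad \diam>0.55\,\pi.\]}

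The optimal $\epsilon$ therefore satisfies $\pi/4\leq\epsilon<0.45\pi$. We do not determine its exact value, nor whether a lens space with $k\geq3$ can have diameter greater than $\pi/2$.

The first eigenvalue has a parallel history. The Lichnerowicz--Obata theorem says that $\lambda_1\geq n$, with equality only for the unit sphere, and Croke \cite{Cr} proved the corresponding pinching theorem for $\sec\geq1$. In \cite{SZ} the diameter theorem is used to deduce that $M^3$ is a sphere if $Ric\geq2$ and $\lambda_1<3+\delta$, with the announced value $\delta\approx1.91$. We obtain $\delta=7/3$.
\medskip

\noindent{\bf Theorem 3} {\em With $M$ and $k$ as in Theorem 1, put $\beta=2k/(k+1)$. Then
\[\lambda_1\geq\min\{3\beta^2,\ \beta^2+4\}.\]
In particular, if $\lambda_1<16/3$, then $M$ is diffeomorphic to $S^3$.}
\medskip

As $k\to\infty$ this bound tends to $8$, the first eigenvalue of the round lens spaces $L(k,1)$.

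\bigskip
\noindent{\bf \S 2. The proof}
\medskip

We prove Theorems 1 and 3 by improving the L\'evy--Gromov inequality. If an isoperimetric surface is a sphere, one of its sides lifts to the universal cover, where it occupies a $k$ times smaller fraction of the volume. If it is not a sphere, Gauss--Bonnet makes the isoperimetric profile more concave than usual. The proof combines these two alternatives.

Several of the tools are well known. Differential inequalities for the profile go back to Bavard--Pansu \cite{BP}, Bray \cite{Br} and Bayle \cite{Ba}, and the genus of isoperimetric surfaces is exploited in \cite{RR}, \cite{Ro} and \cite{Ei}. The form of the Gauss equation in Lemma 1 is the one behind J.~Zhu's bound $\pi/2$ for the width of torical bands \cite{Zh}, which is the closest precedent for the leading term in Theorem 1. The passage from the profile to the diameter and to $\lambda_1$ follows \cite{Ga} and \cite{BBG}; see also \cite{Ru}.

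By Hamilton's theorem \cite{Ha}, $M$ is diffeomorphic to $S^3/G$, where $G\cong\pi_1(M)$ is a finite subgroup of $SO(4)$ acting freely. In particular $M$ is orientable. If $G$ is abelian, it is cyclic and $M$ is $S^3$ or a lens space. If $G$ is not abelian, then $k\geq8$: the only smaller nonabelian group has three involutions, whereas the only possible involution in $G$ is $-\mathrm{id}$.

The normalized isoperimetric profile of $M$ is
\[I(v)=I_M(v)=\inf\left\{\frac{\area(\partial\Omega)}{\vol(M)}:\ \vol(\Omega)=v\vol(M)\right\},\qquad 0\leq v\leq1.\]
We use the following standard facts (see \cite{Ro}, \cite{Ba}). The function $I$ is continuous, $I(0)=0$ and $I(v)=I(1-v)$. For $0<v<1$ the infimum is attained by a region whose boundary $\Sigma$ is a smooth embedded surface of constant mean curvature, stable under volume preserving variations. Since $Ric>0$, stability implies that $\Sigma$ is connected. We call $\Sigma$ an isoperimetric surface for $v$. Finally, the L\'evy--Gromov inequality \cite[Appendix C]{Gr} states that $I\geq S$, where $S$ is the profile of the unit three-sphere.

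For $0\leq v\leq1/2$ put $S_k(v)=kS(v/k)$. In terms of a radius $t\in[0,\pi/2]$,
\begin{equation}\label{par}
v=\frac{k}{2\pi}(2t-\sin2t),\qquad S_k=\frac{2k}{\pi}\sin^2t=\frac{dv}{dt}.
\end{equation}
Differentiating with respect to $v$, we find
\begin{equation}\label{der}
S_k'=2\cot t,\qquad (S_k^2)'=\frac{4k}{\pi}\sin2t,\qquad (S_k^2)''=4\cot^2t-4.
\end{equation}
Since $S$ is concave and $S(0)=0$, $S_k(v)$ is nondecreasing in $k$.
\medskip

\noindent{\bf Lemma 1} {\em Let $\Sigma$ be an isoperimetric surface for $v_0$. There is a smooth function $F\geq I^2$, defined near $v_0$, such that
\[F(v_0)=I(v_0)^2,\qquad F''(v_0)\leq-8+\frac{8\pi\chi(\Sigma)}{\area(\Sigma)}.\]}

\underline{\em Proof} Let $A(v)$ be the area, divided by $\vol(M)$, of the surface parallel to $\Sigma$ that encloses the volume fraction $v$. Put $F=A^2$. Then $F\geq I^2$, with equality at $v_0$. Let $\nu$ be the outer normal, $II$ the second fundamental form and $H$ its trace. The variation formulas give, at $v_0$,
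\[A'=H,\qquad AA''=-\frac1{\area(\Sigma)}\int_\Sigma\left(|II|^2+Ric(\nu)\right).\]
If $K$ is the curvature of $\Sigma$ and $e_1,e_2$ is an orthonormal tangent frame, the Gauss equation gives
\[|II|^2+Ric(\nu)=H^2-2K+Ric(e_1)+Ric(e_2)\geq H^2-2K+4.\]
Substitute this in $F''=2(A')^2+2AA''$ and apply Gauss--Bonnet.
\qed

\noindent{\bf Lemma 2} {\em Let $\Sigma$ be an isoperimetric surface for $v\leq1/2$, let $C$ be the image of $\pi_1(\Sigma)$ in $G$, and let $M_C\to M$ be the corresponding cover, of degree $m=k/|C|$. Then
\[I_M(v)\geq m\,I_{M_C}(w/m)\quad\mbox{for $w=v$ or $w=1-v$}.\]
In particular, $I_M(v)\geq S_k(v)$ if $\Sigma$ is a sphere.}
\medskip

\underline{\em Proof} Take the base point on $\Sigma$. Let $G_1,G_2\supset C$ be the images in $G$ of the fundamental groups of the two closed sides of $\Sigma$. In the universal cover, $\Sigma$ has $k/|C|$ preimage components and the two sides have $k/|G_1|$ and $k/|G_2|$. Each component over $\Sigma$ separates, because the cover is simply connected. Hence
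\[\frac{k}{|G_1|}+\frac{k}{|G_2|}=\frac{k}{|C|}+1.\]
This is impossible if both $|G_i|\geq2|C|$, so $G_i=C$ for some $i$. That side lifts isometrically to $M_C$. If its volume fraction in $M$ is $w$, then the lift has volume fraction $w/m$ and normalized boundary area $I_M(v)/m$. This proves the first assertion.

If $\Sigma$ is a sphere, then $m=k$, and the L\'evy--Gromov inequality on $M_C$ gives $I_M(v)\geq kS(w/k)$. This is at least $S_k(v)$, since $v/k\leq w/k\leq1-v/k$.
\qed

We now define the comparison profiles. For $\omega\geq2$ and $0\leq v\leq1/2$, let $J=J_{k,\omega}\geq0$ be given by
\begin{equation}\label{J}
J(v)^2=\min_{0\leq u\leq v}\left\{S_k(u)^2+\omega^2(v-u)(1-v-u)\right\},
\end{equation}
and put $J(1-v)=J(v)$. Taking $u=v$ and $u=0$ shows that
\begin{equation}\label{Jup}
J(v)\leq S_k(v),\qquad J(v)^2\leq\omega^2v(1-v)\qquad(0\leq v\leq1/2).
\end{equation}

The expression in braces equals $\omega^2v(1-v)+N(u)$, where $N(u)=S_k(u)^2-\omega^2u(1-u)$. By (\ref{der}), $N$ is strictly convex, $N'(0)<0$ and $N'(1/2)\geq0$. So $N$ has a unique minimum point $u_*\in(0,1/2]$. The radius $t=r$ corresponding to $u_*$ in (\ref{par}) satisfies
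\begin{equation}\label{r}
\frac{4k}{\pi}\sin2r=\omega^2\left(1-\frac k\pi(2r-\sin2r)\right).
\end{equation}
Thus $J=S_k$ on $[0,u_*]$, while $J^2-\omega^2v(1-v)$ is constant on $[u_*,1-u_*]$. It follows that $J$ is positive and $C^1$ on $(0,1)$, that it increases on $[0,1/2]$, and that $J^2-\omega^2v(1-v)$ is convex on $[0,1]$.

Extend the parameter $t$ by $t(v)=\int_0^v du/J(u)$, and put $D=t(1)$ and $h(t)=J'(v(t))$. For $r<t<D-r$ we have $(J^2)''=-2\omega^2$, that is, $dh/dt=-\omega^2-h^2$. Since $h(D/2)=0$,
\begin{equation}\label{h}
h(t)=\begin{cases}2\cot t,&0<t\leq r,\\ \omega\tan\big(\omega(D/2-t)\big),&r\leq t\leq D/2.\end{cases}
\end{equation}
Continuity at $t=r$ gives
\begin{equation}\label{D}
D=2r+\frac2\omega\arctan\frac{2\cot r}{\omega}.
\end{equation}

\noindent{\bf Lemma 3} {\em We have $I_M\geq J_{k,2}$. If $G$ is not cyclic, then $I_M\geq J_{8,\sqrt8}$.}
\medskip

\underline{\em Proof} Let $J$ be the profile in question and $\omega$ its second parameter. Suppose that $I<J$ somewhere. For small $\eta>0$, the function $I^2-J^2+\eta v(1-v)$ has a negative minimum, which by symmetry is attained at some $v_0\in(0,1/2]$. In particular $I(v_0)<J(v_0)$.

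Let $\Sigma$ be an isoperimetric surface for $v_0$, let $F$ be as in Lemma 1, and let $\ell$ be the tangent line at $v_0$ of the convex function $J^2-\omega^2v(1-v)$. Then $F-\ell-(\omega^2-\eta)v(1-v)$ has a local minimum at $v_0$. Therefore $F''(v_0)\geq-2\omega^2+2\eta$, and
\begin{equation}\label{chi}
\frac{8\pi\chi(\Sigma)}{\area(\Sigma)}>8-2\omega^2.
\end{equation}

For the first assertion, $\omega=2$, so (\ref{chi}) says that $\Sigma$ is a sphere. Lemma 2 and (\ref{Jup}) give $I(v_0)\geq S_k(v_0)\geq J(v_0)$, a contradiction.

For the second assertion, $\omega^2=8$, $G$ is nonabelian and $k\geq8$. There are two cases.

{\em Case 1.} $\Sigma$ is a sphere or a torus.

Then $C$ is abelian, so $m\geq2$. Apply Lemma 2, and then the first assertion to $M_C$, whose fundamental group has order $k/m$. Since $v_0/m\leq w/m\leq1/2$, we obtain
\[I(v_0)^2\geq m^2J_{k/m,2}(v_0/m)^2=\min_{0\leq u\leq v_0}\left\{S_k(u)^2+4(v_0-u)(m-v_0-u)\right\}.\]
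Here $S_k\geq S_8$ and $4(m-v_0-u)\geq8(1-v_0-u)$. By (\ref{J}), $I(v_0)\geq J(v_0)$, a contradiction.

{\em Case 2.} $\chi(\Sigma)\leq-2$.

By (\ref{Jup}), $I(v_0)<\sqrt2$. Bishop's inequality on the universal cover gives $\vol(M)\leq2\pi^2/8$. Hence $\area(\Sigma)<\sqrt2\pi^2/4<2\pi$, and the left side of (\ref{chi}) is less than $-8$. This is again a contradiction.
\qed

\underline{\em Proof of Theorem 1} Suppose that $I\geq J$ for one of the profiles (\ref{J}). Let $p$ be an endpoint of a diameter, and put $V(s)=\vol(B_p(s))/\vol(M)$. By the coarea formula, $V$ is absolutely continuous and $V'\geq I(V)\geq J(V)$ for almost every $s\in(0,\diam)$. Thus
\[\diam\leq\int_0^1\frac{dv}{J(v)}=D.\]

For $J_{k,2}$, equation (\ref{r}) reduces to $r=\pi/(2k)$, and (\ref{D}) gives
\[D=2r+\left(\frac\pi2-r\right)=\frac\pi2+\frac{\pi}{2k}.\]

For $J_{8,\sqrt8}$, equation (\ref{r}) reduces to $4r-\sin2r=\pi/4$. The left side is increasing, less than $0.781$ at $r=0.36$, and greater than $0.793$ at $r=0.365$. Hence $0.36<r<0.365$, so $\cot r/\sqrt2<1.88$ and
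\[D<0.73+\frac{\arctan1.88}{\sqrt2}<1.496.\]
The two bounds now follow from Lemma 3, and the three consequences from Hamilton's theorem.
\qed

\underline{\em Proof of Theorem 3} For $k=1$ this is Lichnerowicz' estimate, so let $k\geq2$. Take $J=J_{k,2}$, so that $\beta=\pi/D\in[4/3,2)$. Put $j(t)=J(v(t))$; then $dv=j\,dt$ and $j'/j=h$.

Choose a first eigenfunction $f$ such that $\{f>0\}$ has at most half of the volume. Let $y(t)$ be the decreasing rearrangement of $f_+=\max(f,0)$ with respect to the measure $j\,dt$. Since $I\geq J$, the usual symmetrization argument (the coarea formula and Cauchy--Schwarz, as in \cite{BBG}) shows that $y$ is Lipschitz, $y(D/2)=0$, and
\[\lambda_1=\frac{\int_M|\nabla f_+|^2}{\int_Mf_+^2}\geq\frac{\int_0^{D/2}(y')^2j\,dt}{\int_0^{D/2}y^2j\,dt}.\]
Let $\phi=\cos\beta t$ and $q=-(\phi''+h\phi')/\phi=\beta^2+\beta h\tan\beta t$. Integration by parts gives
\[\int_0^{D/2}\left((y')^2-qy^2\right)j\,dt=\int_0^{D/2}\phi^2\left((y/\phi)'\right)^2j\,dt\geq0.\]
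So $\lambda_1\geq\inf q$. We now use (\ref{h}) and the fact that $(\tan x)/x$ increases on $(0,\pi/2)$. For $0<t\leq r$,
\[q=\beta^2+2\beta\,\frac{\tan\beta t}{\tan t}\geq3\beta^2.\]
For $r\leq t<D/2$, with $z=D/2-t$,
\[q=\beta^2+2\beta\,\frac{\tan2z}{\tan\beta z}\geq\beta^2+4.\]
Both bounds are at least $16/3$, since $\beta\geq4/3$.
\qed

\bigskip
\noindent{\bf \S 3. The example}
\medskip

We use doubly warped products
\[g=ds^2+a(s)^2d\theta^2+b(s)^2d\varphi^2,\qquad\theta,\varphi\in\mathbb R/2\pi\mathbb Z.\]
The eigenvalues of the Ricci tensor are $P+Q$, $P+W$ and $Q+W$, where
\[P=-\frac{a''}a,\qquad Q=-\frac{b''}b,\qquad W=-\frac{a'b'}{ab}.\]
They do not change when $b$ is multiplied by a constant. The idea is to let $b$ supply most of the curvature, so that the disk with metric $ds^2+a^2d\theta^2$ can be flat near its boundary. Our first piece has the form of the static charged solutions of three-dimensional gravity (compare \cite{BTZ}), with Riemannian signature and positive cosmological constant.

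{\em The first piece.} Let $b$ solve
\[b''=-b-\frac1{5b},\qquad b(0)=1,\quad b'(0)=0,\]
and put $a=-\frac56b'$. Then $a$ is odd, $b$ is even, $a'(0)=1$, and
\begin{equation}\label{ab}
a=\frac56\sqrt{1-b^2-\frac25\log b},\qquad a'=\frac56\left(b+\frac1{5b}\right).
\end{equation}
The function $b$ decreases, and we stop at the point $s_0$ where $b=1/\sqrt5$. On $[0,s_0]$,
\[P=1-\frac1{5b^2}\geq0,\qquad Q=W=1+\frac1{5b^2}.\]
So $Ric\geq2$ and $a$ is concave. At $s_0$ we have $a'=\alpha$, $a=\alpha\rho_0$ and $b'/b=-2\rho_0$, where
\[\alpha=\frac{\sqrt5}3,\qquad\rho_0=\frac12\sqrt{4+\log5}=1.18421\ldots\]

{\em The second piece.} Let $\psi=\arctan(\sqrt2\rho_0)$ and $L=s_0+(\pi/2-\psi)/\sqrt2$. For $s=s_0+x\in[s_0,L]$ put
\[a=\alpha(\rho_0+x),\qquad b=b(s_0)\,\frac{\cos(\psi+\sqrt2x)}{\cos\psi}.\]
Both functions are $C^1$ across $s_0$. Here $P=0$, $Q=2$ and
\[W=\frac{\sqrt2\tan(\psi+\sqrt2x)}{\rho_0+x}\geq\frac{\sqrt2(\tan\psi+\sqrt2x)}{\rho_0+x}=2.\]
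So again $Ric\geq2$ for $s<L$. Also $a(L)=\alpha\rho_1$, where
\[\rho_1=\rho_0+\frac1{\sqrt2}\arctan\frac1{\sqrt2\rho_0}=1.56484\ldots\]

Let $X$ be the disk $\{0\leq s\leq L\}$ with the metric $ds^2+a^2d\theta^2$. Note that $a$ is concave on $[0,L]$, with $0<a'\leq1$.
\medskip

\noindent{\bf Lemma 4} {\em In $X$, the distance from $(L,0)$ to $(L,\pm\pi/2)$ is at least
\[d_0=2\rho_1\sin\frac{\alpha\pi}4>1.729.\]}

\underline{\em Proof} Consider a curve joining the two points, and let $\sigma$ be the minimum of $s$ along it. By Cauchy--Schwarz, its speed satisfies
\[\sqrt{\dot s^2+a^2\dot\theta^2}\geq a(\sigma)|\dot\theta|+\sqrt{1-a(\sigma)^2/a^2}\;|\dot s|.\]
Its length is therefore at least
\[\Phi(\sigma)=\frac\pi2a(\sigma)+2\int_\sigma^L\sqrt{1-a(\sigma)^2/a(s)^2}\;ds.\]
(If $\sigma=0$, this is the obvious bound $2L$.) The function $\Phi$ is continuous on $[0,L]$, and on $(0,L)$ we have $\Phi'=a'\,(\pi/2-T)$, where
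\begin{equation}\label{T}
T(\sigma)=2\int_\sigma^L\frac{a(\sigma)\,ds}{a(s)\sqrt{a(s)^2-a(\sigma)^2}}\geq\frac2{a'(\sigma)}\arccos\frac{a(\sigma)}{a(L)}.
\end{equation}
The inequality follows from $a'(s)\leq a'(\sigma)$, and it is an equality for $\sigma\geq s_0$.

We claim that $T>\pi/2$ on $(0,s_0]$. If $b(\sigma)\geq3/5$, then (\ref{ab}) gives $a(\sigma)<0.77$, while $a(L)>1.16$. Thus $a(\sigma)/a(L)<1/\sqrt2$, and the claim follows from (\ref{T}) and $a'\leq1$. If $1/\sqrt5\leq b(\sigma)\leq3/5$, then (\ref{ab}) gives $a'(\sigma)\leq7/9$, while $a(\sigma)/a(L)\leq\rho_0/\rho_1<0.76$. Thus $T>\frac{18}7\arccos0.76>1.8$. This proves the claim.

For $\sigma\in[s_0,L]$ put $\rho=\rho_0+\sigma-s_0$. Then $T=(2/\alpha)\arccos(\rho/\rho_1)$, which decreases to $0$. Hence $\Phi$ attains its minimum over $[0,L]$ at the point where $\rho=\rho_1\cos(\alpha\pi/4)$. At that point,
\[\Phi=\frac\pi2\alpha\rho+2\left(\sqrt{\rho_1^2-\rho^2}-\rho\arccos\frac\rho{\rho_1}\right)=2\rho_1\sin\frac{\alpha\pi}4.\]
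Finally, $\rho_1>1.5648$ and $\sin(\sqrt5\pi/12)>0.5525$, so $d_0>1.729$.
\qed

\underline{\em Proof of Theorem 2} Since $0.55\pi<1.728$, we can choose $s_1\in(s_0,L)$ with
\[d_0-2(L-s_1)>0.55\pi.\]
We cut the metric at $s_1$ and close it up with a piece of constant curvature. Let $\Lambda=\sqrt{W(s_1)}\geq\sqrt2$, and define $L_1\in(s_1,s_1+\pi/(2\Lambda))$ by
\[\Lambda\tan\big(\Lambda(L_1-s_1)\big)=\frac{a'(s_1)}{a(s_1)}.\]
By the choice of $\Lambda$, we then also have $\Lambda\cot(\Lambda(L_1-s_1))=-b'(s_1)/b(s_1)$. Hence there are constants $c_1,c_2>0$ such that
\[a=c_1\cos\big(\Lambda(L_1-s)\big),\qquad b=c_2\sin\big(\Lambda(L_1-s)\big),\qquad s_1\leq s\leq L_1,\]
continue $a$ and $b$ as $C^1$ functions. On this piece $P=Q=W=\Lambda^2$. Now multiply $b$, on all of $[0,L_1]$, by the constant that makes $b'(L_1)=-1$.

The result is a $C^{1,1}$ metric on $S^3$, in which the $\theta$-circles collapse at $s=0$ and the $\varphi$-circles at $s=L_1$. Away from the tori $s=s_0$ and $s=s_1$, it is smooth and has $Ric\geq2$. The antipodal map $(\theta,\varphi)\mapsto(\theta+\pi,\varphi+\pi)$ is an isometry, so the metric descends to $\RP^3$.

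Let $p,q\in\RP^3$ be the images of the points of the circle $s=L_1$ with $\theta=0$ and $\theta=\pi/2$. A curve from $p$ to $q$ lifts to a curve that starts on this circle at $\theta=0$ and ends on it at $\theta=\pm\pi/2$. Since $a$ increases on $[s_1,L_1]$, the map
\[(s,\theta,\varphi)\mapsto(\min(s,s_1),\theta)\]
from $S^3$ to $X$ does not increase length. Adding two radial segments of length $L-s_1$ to the image of the curve and applying Lemma 4, we get
\[\operatorname{dist}(p,q)\geq d_0-2(L-s_1)>0.55\pi.\]

It remains to smooth the metric. Mollify $a$ and $b$ near $s_0$ and $s_1$, and join the mollified functions to the original ones by fixed cutoff functions that vary only where $a$ and $b$ are smooth. The new functions converge to the old ones in $C^1$, and in $C^2$ where the cutoffs vary. Near $s_0$ and $s_1$ their second derivatives are averages of $a''$ and $b''$. The three Ricci eigenvalues are affine in $(a'',b'')$, with coefficients that are continuous in $(a,b,a',b')$. So the smoothed metrics have $Ric\geq2-o(1)$. They remain antipodally invariant and converge uniformly to $g$. Rescaling by factors tending to $1$ restores $Ric\geq2$ and preserves the strict inequality $\operatorname{dist}(p,q)>0.55\pi$.
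\qed

\end{document}
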